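\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}

\title{Treewidth governs the alphabet size of\\ maximally recoverable codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximally recoverable code adds $h$ global parity checks to a given system of local checks, and corrects every erasure pattern that any such code can correct. Kane, Lovett and Rao proved that the alphabet must be exponentially large when the local checks are the vertices of a complete bipartite graph. We determine, for all graphs, what makes the alphabet large.

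If the graph has $n$ edges and treewidth $t$, then for every $h\ge2$ the smallest possible field has size between $2^{t^{\Omega(1)}/h}$ and $n^{O(h^2t)}$. The same holds for $h=1$ in small characteristic. For arbitrary local codes over a fixed finite field, we show that a minor-closed class admits alphabets of polynomial size if and only if it has bounded branch-width.

The lower bounds come from a zero-sum theorem. If a planar grid of side $N$ is labeled by an Abelian group of order at most $2^{N^{c}}$, then two disjoint cycles have the same circulation. On a M\"obius band a single cycle has circulation zero. In particular, nonzero circulations need superpolynomial weights already in graphs with no $K_7$ minor.
\end{abstract}

\section{Introduction}

A code for distributed storage is usually designed in two stages. First one fixes a system of local parity checks, called the topology, which allows a few lost symbols to be repaired cheaply. Then one adds global checks to guard against larger failures. The best one can ask of the second stage is that the code be maximally recoverable~\cite{GHJY}. This is always achievable over a large enough field, and the main problem of the area is to understand how large the field must be; see~\cite{BG} for a survey.

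Gopalan, Hu, Kopparty, Saraf, Wang and Yekhanin~\cite{GHKSWY} discovered that the answer depends sharply on the topology, and began to sort out which topologies admit fields of polynomial size. Work since then has treated particular families of topologies. Here we give a structural answer that covers every topology defined by a graph.

\subsection{Maximally recoverable codes}

Let $C\subseteq\F^E$ be a linear code, the \emph{local code}. For $S\subseteq E$ let $C(S)$ be the space of its codewords supported on $S$. A choice of $h$ global checks over a field $\F_q\supseteq\F$ is a linear map $\gamma:C\otimes\F_q\to\F_q^h$, and data is stored as a word of $\ker\gamma$. The erasure of $S$ can be corrected exactly when $\gamma$ is injective on $C(S)\otimes\F_q$. This is impossible if $\dim C(S)>h$.

\begin{definition}
The map $\gamma$ is \emph{maximally recoverable} (MR) if it is injective on $C(S)\otimes\F_q$ for every $S$ with $\dim C(S)\le h$.
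\end{definition}

A graph $G$ defines a topology over every field. The symbols are the edges, oriented arbitrarily, and each vertex checks that the incoming and outgoing symbols have the same sum. Thus $C$ is the space of flows, and $\dim C(S)$ is the number of independent cycles in $S$. We write $q_h(G)$ for the size of the smallest field, of any characteristic, over which an MR map with $h$ global checks exists.

The graph $K_{m,m}$ gives the $m\times m$ array with one check per row and per column. Gopalan et al.~\cite{GHKSWY} proved $q_1(K_{m,m})\ge2^{\Omega(\log^2m)}$. Kane, Lovett and Rao~\cite{KLR} proved $q_1(K_{m,m})=2^{\Theta(m)}$, using the representation theory of the symmetric group for the lower bound. Coregliano and Jeronimo~\cite{CJ} improved the constant in the exponent, and Brakensiek, Dhar and Gopi~\cite{BDG} studied rectangular arrays and larger $h$. These lower bounds extend to graphs with a large clique minor. They say nothing about other graphs, such as planar ones, and to our knowledge no superpolynomial bound was known there.

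Our main result shows that the relevant parameter is treewidth.

\begin{theorem}[Graph topologies]\label{thm:main}
There is an absolute constant $c>0$ with the following property. If $G$ has $n\ge2$ edges and treewidth $t\ge1$, then for every $h\ge2$,
$$
2^{t^c/h}\ \le\ q_h(G)\ \le\ n^{O(h^2t)}.
$$
The upper bound is attained in characteristic two, and also holds for $h=1$. The lower bound holds for $h=1$ over all fields of characteristic at most $t^c$.
\end{theorem}

\begin{corollary}\label{cor:families}
Fix $h\ge2$. A family of graphs has MR codes over fields of quasi-polynomial size if and only if its treewidth is polylogarithmic in the number of edges. A minor-closed family has MR codes over fields of polynomial size if and only if it has bounded treewidth; otherwise it contains arbitrarily large graphs with $q_h(G)\ge2^{n^{\Omega(1)}}$. The same statements hold for $h=1$ in any fixed characteristic.
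\end{corollary}

The corollary follows at once, since a minor-closed family of unbounded treewidth contains all square grids~\cite{CC}.

The restriction on the characteristic for $h=1$ cannot be dropped. In a plane graph one can label the edges by integers so that each simple cycle sums to plus or minus the number of faces it encloses~\cite{BTV,TV}. Hence $q_1(G)=O(n)$ for planar $G$, using a prime field. By Theorem~\ref{thm:main}, the alphabet of a planar grid jumps from $O(n)$ to $2^{n^{\Omega(1)}}$ if we either insist on characteristic two or add a second global check.

\subsection{General local codes}

Let $C\subseteq\F^E$ have a parity check matrix with columns $(p_e)_{e\in E}$. For $A\subseteq E$ put
$$
\kappa(A)=\dim\big(\mathrm{span}\{p_e:e\in A\}\cap\mathrm{span}\{p_e:e\notin A\}\big).
$$
The code has \emph{branch-width} at most $k$ if there is a tree of maximum degree three with leaf set $E$, such that $\kappa(A)\le k$ whenever $A$ is the set of leaves on one side of an edge. The flows of a graph of treewidth $t$ have branch-width at most $t+1$~\cite{RS}.

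\begin{theorem}[Explicit construction]\label{thm:construct}
Let $\F$ be a finite field, and let $C\subseteq\F^E$ have length $n\ge2$ and branch-width at most $k$, where $k\ge1$. For every $h\ge1$ there is an MR map over an extension of $\F$ of degree $O(h^2k\log n)$.
\end{theorem}

A \emph{minor} of a code is obtained by shortening and puncturing. For flows these operations delete and contract edges.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Fix a finite field $\F$, an integer $h\ge1$, and a minor-closed class of linear codes over $\F$. If the class has bounded branch-width, then each of its codes of length $n$ has an MR map over a field of size $n^{O(1)}$. Otherwise the class contains arbitrarily long codes for which every MR map needs a field of size $2^{n^{\Omega(1)}}$.
\end{theorem}

\subsection{Labelings by Abelian groups}

Let $H$ be an Abelian group. A labeling $\gamma$ assigns an element of $H$ to each oriented edge of a graph, and changes sign when the edge is reversed. The \emph{circulation} of an oriented cycle is the sum of the labels along it.

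We use two graphs. Tile a horizontal strip by unit squares, called \emph{faces}, centered at the integer points $(x,y)$ with $|y|\le N$. Identifying $(x,y)$ with $(x+N,y)$ gives a cylinder. Identifying it with $(x+N,-y)$ gives a M\"obius band. The corners and sides of the faces form the \emph{cylindrical grid} $\A_N$ and the \emph{M\"obius grid} $\M_N$, respectively. Both have $\Theta(N^2)$ edges, and $\A_N$ is planar.

\begin{theorem}[Zero-sum theorem]\label{thm:zero}
Let $N$ be sufficiently large, and let $H$ be an Abelian group with $|H|\le2^{N^{1/28}}$.
\begin{enumerate}
\item[(i)] If $H$ has exponent at most $N^{1/5}$, then every labeling of $\A_N$ by $H$ has a simple cycle of circulation zero.
\item[(ii)] Every labeling of $\A_N$ by $H$ has two vertex-disjoint oriented simple cycles of equal circulation.
\item[(iii)] Every labeling of $\M_N$ by $H$ has a simple cycle of circulation zero.
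\end{enumerate}
\end{theorem}

Cycles of prescribed weight in large grids go back to Thomassen~\cite{Tho}, who treated a fixed modulus. The point of Theorem~\ref{thm:zero} is that the grid need only be polylogarithmic in the order of the group.

Part (iii) bears on derandomization. Integer labelings in which no simple cycle has circulation zero are a standard tool for isolating paths and perfect matchings. Polynomially bounded ones are known for planar graphs~\cite{BTV,TV}, for graphs of bounded orientable genus~\cite{DKTV}, for graphs of bounded treewidth~\cite{DKMTVZ}, and for graphs excluding a single-crossing minor~\cite{DGJMST}. They do not exist for complete bipartite graphs~\cite{KLR}. One might hope that large clique minors are the only obstacle, but this is false.

\begin{corollary}\label{cor:weights}
There are arbitrarily large projective-planar graphs, which in particular have no $K_7$ minor, on which every integer labeling with all simple cycles of nonzero circulation uses a label of absolute value $2^{n^{\Omega(1)}}$. Here $n$ is the number of edges.
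\end{corollary}

\begin{proof}
Take $\M_N$. If all labels have absolute value at most $B$, then all circulations of simple cycles stay nonzero modulo $nB+1$. So $nB+1>2^{N^{1/28}}$ by Theorem~\ref{thm:zero}(iii).
\end{proof}

The lower bounds for codes reduce to Theorem~\ref{thm:zero} through the next claim.

\begin{claim}\label{claim:minor}
If $C$ has an MR map with $h$ checks over $\F_q$, then so does every minor of $C$.
\end{claim}

\begin{proof}
For shortening, restrict the map. Now puncture at $e$. If $C$ contains the unit vector at $e$, this is the same as shortening. Otherwise the projection onto the punctured code $C'$ is an isomorphism, and it carries $C(S\cup\{e\})$ onto $C'(S)$ for every $S$. Transport the map along this isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:construct} with $\F=\F_2$.

Chekuri and Chuzhoy~\cite{CC} proved that a graph of treewidth $t$ has a square grid of side $t^{\Omega(1)}$ as a minor. A square grid of side $O(N)$ has $\A_N$ as a minor, as one sees from its concentric cycles. So there are constants $\delta>0$ and $t_0$ such that for $t\ge t_0$ the graph $G$ has an $\A_N$ minor, with $N\ge t^\delta$ large enough for Theorem~\ref{thm:zero}.

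An MR map for $G$ gives one for $\A_N$. A linear map on flows extends to all edge vectors, so it is a labeling by $H=\F_q^h$. If $h\ge2$, two disjoint cycles of equal circulation would contradict the MR property: their union $S$ has $\dim C(S)=2$, and their difference lies in the kernel. Hence $q^h>2^{N^{1/28}}$ by part (ii). If $h=1$ and the characteristic is at most $N^{1/5}$, part (i) gives the same conclusion. Finally choose $c\le\delta/28$ so small that $t_0^c<2$. The statements for $t<t_0$ are then trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The first case is Theorem~\ref{thm:construct}. For the second we use a theorem of Geelen, Gerards and Whittle~\cite{GGW}: given a finite field $\F$ and a planar graph, every $\F$-representable matroid of large enough branch-width has the cycle matroid of that graph as a minor. A representation of a cycle matroid is unique up to row operations and column scaling~\cite{Oxley}. So for every $N$ the class contains the flow code of $\A_N$, up to scaling and renaming coordinates. An MR map for this code gives every simple cycle a nonzero circulation in $\F_q^h$, a group of fixed exponent. Theorem~\ref{thm:zero}(i) gives $q^h>2^{N^{1/28}}$ for large $N$.
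\end{proof}

Two limitations should be noted. The exponent $c$ in Theorem~\ref{thm:main} is small, so for $K_{m,m}$ itself the bound of~\cite{KLR} is stronger than ours. Also, for $h=1$ in large characteristic we do not have a full classification. Planar graphs are easy and M\"obius grids are hard, and we leave the exact boundary open.

\paragraph{Organization.}
Section~\ref{sec:construct} proves Theorem~\ref{thm:construct}, and Section~\ref{sec:zero} proves Theorem~\ref{thm:zero}.

\section{A construction from a branch decomposition}\label{sec:construct}

The idea is to detect a codeword at the first level of a balanced decomposition at which it crosses a separation. For $h=1$ this idea underlies the recursion in~\cite{KLR} and the weights in~\cite{DKMTVZ}. To handle $h$ codewords at once, we combine it with a Vandermonde matrix whose nodes record positions in the decomposition.

A \emph{hierarchy} is a rooted binary tree of nonempty subsets of $E$. Its root is $E$, each set is partitioned by its two children, and its leaves are singletons. The following balancing step is standard.

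\begin{claim}\label{claim:balance}
There is a hierarchy of depth $O(\log n)$ in which every set $A$ has $\kappa(A)=O(k)$.
\end{claim}

\begin{proof}
The function $\kappa$ is subadditive and invariant under complementation. Call a subtree of the given decomposition a \emph{piece} if at most two edges join it to the rest. The elements of $E$ in a piece form a set with $\kappa\le2k$.

A piece with $s\ge2$ elements has an edge whose removal leaves at most $2s/3$ elements on each side. Each side is joined to the rest by at most three edges. If there are three, delete the vertex where the paths between them meet; this breaks the side into at most three pieces. So every piece splits into at most six pieces with at most $2s/3$ elements each. Recurse, discarding empty sets and carrying out each split by binary steps.
\end{proof}

\paragraph{A tree of functionals.}
Let $A$ be a set of the hierarchy with children $A_1,A_2$. For $x\in C$, the vector $\sum_{e\in A_1}x_ep_e$ lies in a fixed space of dimension $\kappa(A_1)$. Its coordinates in some basis are $\kappa(A_1)$ linear functionals on $C$, which we attach to $A$. Their common kernel in $C(A)$ is $C(A_1)\oplus C(A_2)$. To a leaf $\{e\}$ we attach the functional $x_e$.

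Replace each internal set $A$ by a downward path with one node for each of its functionals, followed by a dummy node whose two children begin the paths of $A_1$ and $A_2$. Replace each leaf by a single node. The result is a rooted tree of depth $d=O(k\log n)$ in which only dummy nodes branch. Write $\varphi_v$ for the functional at a non-dummy node $v$, and $\delta(v)$ for the depth of $v$. We count $v$ among its own descendants.

\begin{claim}\label{claim:basis}
For every $S\subseteq E$, the space $C(S)$ has a basis $x_1,\ldots,x_s$ with distinct non-dummy nodes $v_1,\ldots,v_s$ such that $\varphi_{v_i}(x_i)\ne0$, and $\varphi_u(x_i)=0$ unless $u$ is a descendant of $v_i$.
\end{claim}

\begin{proof}
Let $x\in C(A)$. A set $B$ of the hierarchy that is not contained in $A$ is either disjoint from $A$ or has $A$ inside one of its children. In both cases the functionals attached to $B$ vanish on $x$.

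We build a basis of $C(S\cap A)$ by induction up the hierarchy. At a leaf $\{e\}$ this space is zero or is spanned by the unit vector at $e$. At an internal set, the functionals attached to $A$ have common kernel $C(S\cap A_1)\oplus C(S\cap A_2)$ in $C(S\cap A)$. Take the two bases already built, and complete them by vectors in echelon form with respect to these functionals, in path order. The node of a new vector is its pivot.
\end{proof}

\paragraph{The global checks.}
Label each tree edge by $1$, except that the edge from a dummy node to its second child is labeled $0$. If the labels on the way from the root to $v$ are $\beta_0,\ldots,\beta_{\delta(v)-1}$, put $a_v=\sum_j\beta_jX^j\in\F[X]$. For distinct non-dummy nodes $u,v$, the order of vanishing of $a_u-a_v$ at $X=0$ equals the depth of their lowest common ancestor. This holds also when one is an ancestor of the other, because the edge leaving a non-dummy node is labeled $1$. Define
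$$
\gamma(x)=\sum_{v}\varphi_v(x)\,X^{\delta(v)}\,(1,a_v,\ldots,a_v^{h-1})\ \in\ \F[X]^h,
$$
where $v$ runs over the non-dummy nodes.

Suppose that $\dim C(S)=s\le h$, and take the basis from Claim~\ref{claim:basis}. The determinant formed by the first $s$ coordinates of $\gamma(x_1),\ldots,\gamma(x_s)$ equals
$$
\sum_{u_1,\ldots,u_s}\ \prod_{i}\varphi_{u_i}(x_i)X^{\delta(u_i)}\ \prod_{i<j}(a_{u_j}-a_{u_i}),
$$
where $u_i$ runs over the non-dummy descendants of $v_i$. The term with $u_i=v_i$ for all $i$ is nonzero. Moving nodes down the tree cannot decrease the depth of a lowest common ancestor, and it strictly increases $\sum_i\delta(u_i)$. So every other term vanishes to a higher order at $X=0$, and the determinant is a nonzero polynomial.

Its degree is at most $h^2d$. It therefore stays nonzero modulo an irreducible polynomial of degree $h^2d+1$. Over the resulting field $\gamma$ is MR, which proves Theorem~\ref{thm:construct}.

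\paragraph{Remark.}
For $K_{m,m}$, halving the rows and the columns alternately gives a hierarchy with $d=O(m)$. Together with the lower bounds in~\cite{KLR,BDG}, this shows $q_h(K_{m,m})=2^{\Theta(m)}$ for every fixed $h$.

\section{Zero circulations in grids}\label{sec:zero}

We treat the cylinder and the M\"obius band together. Orient each face arbitrarily, and let $\gamma(f)$ be the circulation around the face $f$. If a union of faces is a closed disc, then its boundary is a simple cycle. The circulation of that cycle is $\sum\pm\gamma(f)$, with the signs that orient the disc coherently.

Put $D=\lfloor N^{1/27}\rfloor$, so that $|H|\le2^D$, and set
$$
T=D^7,\qquad K=5D^8,\qquad \rho=D^{12},\qquad \mu=D^{25}.
$$
Throughout, $D$ is sufficiently large and implied constants are absolute. Distances between faces are measured in the $\ell_\infty$ metric. For $B\subseteq H$ we write $jB$ for the set of sums of $j$ elements of $B$, with $0B=\{0\}$.

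\paragraph{Overall strategy.}
We look for regions that can be modified at many places, each time by adding or removing one face. Switches of this kind are familiar from work on zero-sum cycles in complete graphs~\cite{AK,CKMS}. We first select switches that can cancel any sum of $T$ typical face labels. We then route a corridor of typical faces past all the switches.

In a group of small exponent this is already enough, because every sum of typical labels is a short sum. In general it is not: the corridor is longer than the number of switches, so the sum over a region following it may be too large to cancel. We therefore draw two regions of opposite signs, and let them weave across the corridor so that their sums almost agree. The remaining error is independent of the length of the corridor, and the switches remove it.

\paragraph{Choosing the switches.}
A set of faces is \emph{dissociated} if no nontrivial combination of their labels with coefficients in $\{0,\pm1\}$ vanishes. Its subset sums are then distinct, so it has at most $D$ elements. If $L$ is dissociated and $L\cup\{f\}$ is not, then $\gamma(f)$ is a $\{0,\pm1\}$-combination of the labels in $L$. We say in this case that $L$ \emph{represents} $f$.

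The \emph{column} of the face $(x,y)$ is $x\bmod N$, and its \emph{height} is $|y|$. Both are well defined on either surface. For a set $X$ of faces and $i\ge0$, let $\Omega_i(X)$ be the set of faces of height at most $N-i\mu$ that satisfy at least one of the following:
\begin{itemize}
\item the column is at distance more than $i\rho$ from the column of every face in $X$;
\item the height is at distance more than $i\rho$ from the height of every face in $X$.
\end{itemize}
This set shrinks when $X$ or $i$ grows.

Start with $X=\emptyset$ and perform rounds $i=0,\ldots,D$. In round $i$ we build $DK$ sets of faces, called \emph{layers}, one after another. A layer $L$ starts empty. As long as some $f\in\Omega_{i+1}(X)$ makes $L\cup\{f\}$ dissociated, add such an $f$ to both $L$ and $X$. When there is no such face, the layer is complete.

Let $X_i$ be the set $X$ at the start of round $i$, and let $X_{D+1}$ be its final value. Define
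$$
U_i=\Omega_i(X_i),\qquad B_i=\{0\}\cup\{\pm\gamma(f):f\in U_i\}.
$$
These are decreasing sequences. The construction has the following properties.
\begin{enumerate}
\item[(a)] Each round selects at most $5D^{10}$ faces, and $|X_i|\le6D^{11}$.
\item[(b)] The faces selected in round $i$ lie in $\Omega_{i+1}(X_i)$, and are pairwise more than $\rho$ apart.
\item[(c)] Every layer of round $i$ represents every face of $U_{i+1}$.
\end{enumerate}

\begin{claim}\label{claim:stable}
There is an $i\in\{0,\ldots,D\}$ such that $TB_i\subseteq(2DT)B_{i+1}$.
\end{claim}

\begin{proof}
Let $Y_i=((D+1-i)T)B_i$. We have $|Y_0|\le2^D$ and $|Y_{D+1}|=1$, so $|Y_i|<2|Y_{i+1}|$ for some $i\le D$. If $r\in TB_i$, then $Y_{i+1}$ and $r+Y_{i+1}$ are both subsets of $Y_i$, and hence they intersect. Thus $r\in Y_{i+1}-Y_{i+1}\subseteq(2DT)B_{i+1}$.
\end{proof}

Fix this $i$ for the rest of the proof. The faces selected in round $i$ are the \emph{switches}, and from now on ``layer'' means a layer of round $i$.

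\paragraph{A corridor past the switches.}
Put $a=5D$ and $b=4D+1$. Let $P$ be a simple closed path through face centers, made of horizontal and vertical segments. Call it \emph{thick} if every segment has length at least $2a$ and non-consecutive segments are at distance at least $2a$. The \emph{corridor} of $P$ is the set of faces within distance $b$ of it.

We cut the corridor into \emph{slices}, and each slice into $2b+1$ \emph{cells}. At a corner of $P$, the $(2b+1)\times(2b+1)$ square centered there is one slice, and its cells are the nested L-shapes that turn the corner. Elsewhere a slice is a row of $2b+1$ faces perpendicular to $P$, and its cells are single faces. Number the slices $1,\ldots,m$ along $P$. Number the cells of each slice by \emph{lanes} $-b,\ldots,b$, consistently from slice $1$ to slice $m$, so that $P$ runs in lane $0$.

The cells $(t,\ell)$ with $|\ell|<b$ fit together exactly like the unit squares of a rectangle whose two ends are glued. Suppose that $P$ goes once around the surface. Then $(m,\ell)$ is adjacent to $(1,\ell)$ on the cylinder, and to $(1,-\ell)$ on the M\"obius band.

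\begin{lemma}\label{lem:corridor}
There is a thick path going once around the surface whose corridor is contained in $U_i$, and in which every switch is a cell of lane $1$ or lane $-1$.
\end{lemma}

\begin{proof}
Call a column or a height \emph{free} if it is at distance more than $(i+\frac12)\rho$ from the columns, respectively heights, of all faces in $X_i$. By (a), only $O(D^{24})$ values are not free.

We choose some free columns and free heights, one at a time. Each is to be at distance at least $10a$ from the values of the same kind chosen earlier, and from the corresponding coordinate of every switch. Heights are also to be at least $10a$. These spacing conditions exclude only $O(D^{11})$ values, which is less than $\rho/4$. So the following choices are possible.
\begin{itemize}
\item Choose two columns $x_0,x_1$, a height $y_1\le N-(i+1)\mu$, and a height $y_0$ between $N-(i+1)\mu+\rho$ and $N-i\mu-\rho$.
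\item Let $f$ be a switch. By (b), either all columns or all heights within $\rho/4$ of that of $f$ are free. In the first case choose such a column, not separated from $f$ by $x_0$. Otherwise choose such a height.
\end{itemize}

Cut the surface along the column $x_0$, and consider the rectangle $x_0\le x\le x_0+N$, $|y|\le y_0$. It contains all the switches. In it, draw a vertical line at each chosen column other than $x_0$, and the two horizontal lines $y=\pm y'$ for each chosen height $y'\ne y_0$. Stop every line at distance $5a$ from the sides of the rectangle, except that the line $x_1$ continues up to the top side. Every vertical line crosses every horizontal line, so the drawing is connected.

For each switch $f$, take the drawn line nearest to $f$ among those parallel to the line chosen for $f$. Add a \emph{spike}: a segment that leaves this line perpendicularly, heads towards $f$, and stops at distance $a+1$ from $f$. A spike stays within $\rho/4$ of its switch, so by (b) different spikes are at least $\rho/2$ apart. Every face on a line or a spike has a free column or a free height.

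Let $\TT$ be a minimal subtree of the drawing that contains the tips of all spikes and the top end of the line $x_1$. View it as a graph whose vertices are its leaves, bends and branch points. By the spacing conditions, its edges have length at least $8a$, and edges without a common vertex are at least $8a$ apart. It also stays at distance at least $8a$ from the sides of the rectangle, apart from the edge that ends on the top side.

Let $P_0$ be the top side of the rectangle. On the cylinder this is a closed path. On the M\"obius band it ends at $(x_0,-y_0)$, and we close it along the column $x_0$. Obtain $P$ from $P_0$ by a detour around $\TT$, following the boundary of the $a$-neighborhood of $\TT$. (If there are no switches, take $P=P_0$.)

The separation properties of $\TT$ make $P$ thick, and $P$ goes once around the surface. In front of each spike, $P$ has a segment of length $2a$ whose midpoint is adjacent to the switch. As $a>b$, the switch is a cell of lane $\pm1$ in a straight slice. Finally, every face of the corridor is within $a+b\le\rho/2$ of a face with a free column or a free height, and has height at most $N-i\mu$. So it belongs to $U_i$.
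\end{proof}

Fix this corridor. By (b), no two switches lie in the same slice or in adjacent slices. We start the numbering at a slice far from all switches. We also reorient the faces of the corridor so that they agree with one orientation of the rectangle formed by slices $1,\ldots,m$. This affects neither the sets $B_i$ nor property (c). For a set $R$ of cells, write $\gamma(R)$ for the sum of the labels of their faces.

\paragraph{Operating the switches.}
Let $\Lambda'$ be a maximal dissociated subset of $U_{i+1}$. Assign $K$ layers to each $\lambda\in\Lambda'$, using each layer at most once. For a layer $L$ assigned to $\lambda$, use (c) to write
$$
\gamma(\lambda)=\sum_{f\in L}\varepsilon_f\gamma(f),\qquad\varepsilon_f\in\{0,\pm1\}.
$$
Each assigned layer has a \emph{state} $z_L\in\{0,1\}$. Switches in unassigned layers are never used.

Below we draw two regions $R_+$ and $R_-$, the second possibly empty. Their \emph{value} is $\gamma(R_+)-\gamma(R_-)$. Most slices will be \emph{regular}. In and next to a regular slice, lane $0$ belongs to one region $R_\sigma$, where $\sigma\in\{\pm1\}$, and lanes $\pm1,\pm2,\pm3$ are unused. A switch $f\in L$ in a regular slice is then governed by the rule
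\begin{equation}\label{eq:rule}
\text{add $f$ to $R_\sigma$ if and only if }\ \sigma=(2z_L-1)\varepsilon_f .
\end{equation}
Adding such a face to a disc leaves a disc, and creates no contact with the other region.

Changing $z_L$ from $0$ to $1$ increases the contribution of $f$ to the value by $\varepsilon_f\gamma(f)$, whatever the sign $\sigma$. Indeed, either $f$ is added with sign $\varepsilon_f$, or it is removed with sign $-\varepsilon_f$. Call a layer \emph{intact} if all its faces lie in regular slices. Changing the state of an intact layer assigned to $\lambda$ thus changes the value by $\gamma(\lambda)$ or $-\gamma(\lambda)$, according to the direction of the change.

\begin{claim}\label{claim:absorb}
Suppose that the value lies in $TB_i$, and that every $\lambda\in\Lambda'$ has at least $2DT$ intact layers in each of the two states. Then the states can be changed so that the value becomes zero.
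\end{claim}

\begin{proof}
Let $r$ be the value. By Claim~\ref{claim:stable}, $-r$ is a sum of $2DT$ elements of $B_{i+1}$. Each of them is a $\{0,\pm1\}$-combination of the labels in $\Lambda'$. So $-r=\sum_{\lambda\in\Lambda'}m_\lambda\gamma(\lambda)$ with $|m_\lambda|\le2DT$. For each $\lambda$, change the states of $|m_\lambda|$ intact layers in the direction given by the sign of $m_\lambda$.
\end{proof}

To check the first hypothesis we use coordinates. Let $\Lambda$ be a maximal dissociated subset of $U_i$. For each $f\in U_i$ fix a vector $\mathbf c(f)\in\{0,\pm1\}^\Lambda$ with $\gamma(f)=\sum_{\lambda\in\Lambda}\mathbf c(f)_\lambda\gamma(\lambda)$. The \emph{vector} of a signed set of faces is the corresponding signed sum of the $\mathbf c(f)$. If this vector has $\ell_1$ norm at most $T$, then the signed sum of the labels lies in $TB_i$.

\begin{proof}[Proof of Theorem~\ref{thm:zero}(i)]
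Work on the cylinder. Let $R_-$ be empty, and let $R_+$ consist of lane $0$ in slices $1,\ldots,m-1$, together with the switches given by~\eqref{eq:rule}. This is a disc, and all layers are intact. For each $\lambda$, put $\lfloor K/2\rfloor\ge2DT$ layers in state $0$ and the others in state $1$.

The exponent $p$ of $H$ is at most $N^{1/5}\le D^6$. Reducing the vector of $R_+$ modulo $p$ gives a vector of norm at most $pD\le T$ that describes the same element of $H$. By Claim~\ref{claim:absorb} we can make the value zero. The boundary of $R_+$ is the required cycle.
\end{proof}

\paragraph{Patterns with almost zero mean.}
We turn to arbitrary groups. For $1\le j\le D$, let the \emph{pattern} $\pi_j$ give the sign $+1$ to lane $4j$, the sign $-1$ to lanes $0,4,\ldots,4(j-1)$, and $0$ to all other lanes. Define $\pi_{-j}(\ell)=-\pi_j(-\ell)$. In every pattern the positive lanes lie above the negative ones. This will allow two disjoint regions to pass from one pattern to another.

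Give the patterns the weights
$$
\alpha_j=2^{-|j|-1}\quad(1\le|j|<D),\qquad\alpha_{\pm D}=2^{-D}.
$$
The weights with $j>0$ sum to $1/2$, as do those with $j<0$. Moreover $\alpha_j=\sum_{j'>j}\alpha_{j'}$ for $1\le j<D$. Therefore
\begin{equation}\label{eq:mean}
\sum_j\alpha_j\pi_j(\ell)=\begin{cases}\pm2^{-D}&\text{if }\ell=\pm4D,\\0&\text{otherwise.}\end{cases}
\end{equation}

Next we choose initial states for the layers. For an assigned layer $L$ put $\mathbf r_L=\sum_{f\in L}\varepsilon_f\mathbf c(f)$, so that $\|\mathbf r_L\|_1\le D^2$. Fix $\lambda\in\Lambda'$, and consider the points $z\in[0,1]^K$, indexed by the layers assigned to $\lambda$, that satisfy
$$
\sum_L\big(z_L-\tfrac12\big)\mathbf r_L=0,\qquad\sum_L\big(z_L-\tfrac12\big)=0.
$$
They form a nonempty polytope cut out of the cube by at most $D+1$ equations. A vertex of it has at most $D+1$ fractional coordinates, and we round these arbitrarily, as in~\cite{BF}. Do this for every $\lambda$. Then each $\lambda$ has at least $K/2-D-1$ layers in each state, and the sum over all assigned layers satisfies
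\begin{equation}\label{eq:states}
\Big\|\sum_L\big(z_L-\tfrac12\big)\mathbf r_L\Big\|_1=O(D^4).
\end{equation}

Let $V_t(j)\in\Z^\Lambda$ be the vector of slice $t$ when its cells are signed by $\pi_j$ and its switch, if it has one, obeys~\eqref{eq:rule} with $\sigma=\pi_j(0)$. A slice has $O(D^2)$ faces. So $V_t(j)$, like the vector of any signed subset of a slice, has norm $O(D^3)$.

\begin{claim}\label{claim:mean}
$\big\|\sum_{t=1}^m\sum_j\alpha_jV_t(j)\big\|_1=O(D^4)$.
\end{claim}

\begin{proof}
There are at most $3N^2$ faces. By~\eqref{eq:mean}, the patterns contribute a vector of norm at most $2^{-D}\cdot3N^2\cdot D$, which is less than $1$ since $N<(D+1)^{27}$. Under the weights $\alpha_j$ the sign $\pi_j(0)$ is uniform. So a switch $f\in L$ contributes $(z_L-\frac12)\varepsilon_f\mathbf c(f)$, and~\eqref{eq:states} applies.
\end{proof}

\paragraph{Realizing the mean with few changes of pattern.}
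We use the theorem of Hobby and Rice~\cite{HR}: for any $s$ integrable real functions on an interval, there is a $\pm1$-valued step function with at most $s$ sign changes that is orthogonal to all of them.

\begin{lemma}\label{lem:split}
There is a step function $J:(0,m]\to\{\pm1,\ldots,\pm D\}$ with at most $4D^3$ jumps such that
$$
\int_0^mV_{\lceil\tau\rceil}(J(\tau))\,d\tau=\sum_{t=1}^m\sum_j\alpha_jV_t(j).
$$
\end{lemma}

\begin{proof}
Consider the coordinates of the functions $\tau\mapsto V_{\lceil\tau\rceil}(j)$, for all $j$. These are at most $2D^2$ real functions. Multiply them by the indicator of a finite union of intervals $I$, and apply the Hobby--Rice theorem. This splits $I$ into two parts, each carrying half of the integral of every function over $I$, and it adds at most $2D^2$ cut points.

Split $(0,m]$ in this way, reserving one part for positive $j$ and the other for negative $j$. Split the first part, and set $J=1$ on one half. Split the other half, and set $J=2$ on one of its halves. Continue until the last two sets receive the values $D-1$ and $D$. Treat negative $j$ in the same way. After these $2D-1$ splits, the set where $J=j$ carries an $\alpha_j$ fraction of every integral.
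\end{proof}

Give slice $t$ the \emph{type} $J(t)$. Call it regular if $t$ is at distance more than $12$ from $0$, from $m$, and from every jump of $J$. Only $O(D^3)$ slices are not regular.

\paragraph{Drawing the two regions.}
We describe sets of cells by their coordinates (slice, lane), with intervals denoting sets of integers. By default, $R_+$ occupies lane $2$ and $R_-$ occupies lane $-2$ in slices $1,\ldots,m-1$.

Consider a maximal run $[s-1,t+1]$ of slices of one type $j$, with $t-s\ge8$. If $j>0$, replace the default in slices $s,\ldots,t$ by
\begin{align*}
R_+:\quad&\big(\{s,t\}\times[2,4j]\big)\ \cup\ \big([s,t]\times\{4j\}\big),\\
R_-:\quad&\big(([s,s+2]\cup[t-2,t])\times\{-2\}\big)\ \cup\ \big(\{s+2\}\times[-2,4j-4]\big)\\
&\cup\ \big(\{t-2\}\times[-2,0]\big)\ \cup\ \big([s+2,t-2]\times\{0,4,\ldots,4j-4\}\big).
\end{align*}
In words, $R_+$ climbs to lane $4j$, follows it, and comes back down. Underneath it, $R_-$ forms a comb whose spine is in slice $s+2$ and whose lowest tooth continues to the next run. If $j<0$, take the picture for $-j$, reflect the lanes, and exchange the two regions.

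Slices $s+3,\ldots,t-3$ display exactly the pattern $\pi_j$. In particular every regular slice, and each of its neighbors, displays the pattern of its type. Add the switches in regular slices according to~\eqref{eq:rule}.

Each region is a tree of cells, in which two cells that meet only at a corner have a common neighbor in the region. So each region is a closed disc. The two discs have no point in common, and neither meets the interior of slice $m$.

On the M\"obius band, we also add the cell $(m,2)$ to $R_+$. It is adjacent to the cell $(1,-2)$ of $R_-$, and this is the only contact between the regions. So their union is a single disc. The gluing of slice $m$ to slice $1$ reverses orientation, so a coherent orientation of this disc agrees with the orientation of the corridor on $R_+$ and is opposite to it on $R_-$. Hence the circulation of its boundary is $\pm(\gamma(R_+)-\gamma(R_-))$.

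\begin{proof}[Proof of Theorem~\ref{thm:zero}(ii) and (iii)]
Let $\mathbf v\in\Z^\Lambda$ be the vector of $R_+$ minus the vector of $R_-$. A regular slice $t$ contributes $V_t(J(t))$ both to $\mathbf v$ and to the integral in Lemma~\ref{lem:split}. Each of the $O(D^3)$ other slices contributes a vector of norm $O(D^3)$ to each. With Claim~\ref{claim:mean}, this gives
$$
\|\mathbf v\|_1=O(D^6)\le T.
$$
So the value lies in $TB_i$.

A slice contains at most one switch, so only $O(D^3)$ layers fail to be intact. Every $\lambda\in\Lambda'$ therefore has at least $K/2-O(D^3)\ge2DT$ intact layers in each state. By Claim~\ref{claim:absorb}, we can change the states so that $\gamma(R_+)=\gamma(R_-)$.

On the cylinder, the boundaries of $R_+$ and $R_-$ are now vertex-disjoint simple cycles of equal circulation. On the M\"obius band, the boundary of $R_+\cup R_-$ is a simple cycle of circulation zero.
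\end{proof}

\end{document}
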